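\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\prob}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{A short proof of concentration for the maximum \\
vertex degree in random dissections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the concentration inequality of Rivera-Lopez and Rizzolo for the largest vertex degree in a uniform dissection of a polygon.
The proof improves the error term and shows that the lower tail is doubly exponential.
It rests on an encoding of dissections by words in which three consecutive letters can certify a vertex of large degree.
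\end{abstract}

\section{Introduction}

This paper concerns the maximum vertex degree $\Delta_n$ of a dissection chosen uniformly among all dissections of a convex $n$-gon.
Bernasconi, Panagiotou and Steger \cite{BPS} showed that $\Delta_n$ is concentrated.
Curien and Kortchemski \cite{CK} sharpened their result and conjectured that $(\Delta_n-\lambda_n)/\log\log n$ tends to zero in probability, where
$$
	\lambda_n=\log_b n+\log_b\log_b n
	\qquad\text{and}\qquad
	b=1+\sqrt2 .
$$
Rivera-Lopez and Rizzolo \cite[Theorem 1]{RR} settled the conjecture by proving that, whenever $\Omega_n\to\infty$,
\begin{equation}
\label{eqRR}
	\prob(|\Delta_n-\lambda_n|\ge\Omega_n)=O\big((\log n)^{-1}+b^{-\Omega_n}\big).
\end{equation}
Our purpose is to give a simpler proof of \eqref{eqRR}.
The argument yields the following stronger statement.

\begin{theorem}
\label{mainResult}
There are constants $C,c>0$ such that, for all large $n$ and all $0\le t\le\frac12\log_b n$,
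$$
	\prob(\Delta_n\ge\lambda_n+t)\le Cb^{-t}
	\qquad\text{and}\qquad
	\prob(\Delta_n\le\lambda_n-t)\le C\exp(-cb^{t}).
$$
Consequently, for every sequence $\Omega_n\to\infty$,
$$
	\prob(|\Delta_n-\lambda_n|\ge\Omega_n)=O\big(n^{-1/2}+b^{-\Omega_n}\big).
$$
\end{theorem}

The proof in \cite{RR} follows the work of Gao and Wormald \cite{GW} on triangulations.
It uses the second moment method, and counts pairs of vertices of large degree by singularity analysis of generating functions in three variables.
We need no second moment and no generating functions.
Instead, we remove the vertices one at a time and record one integer per removal.
The only results we quote are the cycle lemma and the local limit theorem for i.i.d.\ sums.

Several of the ingredients are known.
Our removal step is the spinal decomposition of \cite[Section 4]{RR}, read in the polygon rather than in the dual tree; see also \cite[Section 3]{DGN}.
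The recorded integers form a \L ukasiewicz word, and it is standard to study such words with the two results just named; see \cite{Janson}, and \cite{DGZ,KV} for long runs and rare patterns.
Lattice paths were applied to the maximum degree of triangulations in \cite{DFHNS}, and Galton--Watson trees to that of dissections in \cite{CK}.
The latter paper also explains why the number of diagonals at a vertex behaves like a sum of two independent geometric variables, which accounts for the term $\log_b\log_b n$.
What appears to be new here is the order of removal.
It is chosen so that both sides of a vertex are often examined in succession, and this reduces the lower tail to a sequence of independent trials.

Section 2 derives Theorem \ref{mainResult} from two tail estimates.
Section 3 constructs the encoding, and Section 4 uses it to prove the estimates.

\section{Dissections}

This section fixes the notation and reduces Theorem \ref{mainResult} to one lemma.
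Throughout, $C$ and $c$ are positive absolute constants that may change from line to line.
We put $N=n-1$ and label the vertices of the $n$-gon $0,1,\dots,N$ in cyclic order.

\begin{defn}
Two edges \emph{cross} if they can be written as $\{u,v\}$ and $\{u',v'\}$ with $u<u'<v<v'$.
A \emph{dissection} of the $n$-gon is a simple graph on $\{0,\dots,N\}$ that contains the $n$ sides of the polygon and has no two crossing edges.
\end{defn}

Both tails of $\Delta_n$ are governed by the quantity $nkb^{-k}$.

\begin{lemma}
\label{tailEstimates}
For all integers $n\ge7$ and $k\ge4$,
\begin{enumerate}[label=(\roman*)]
	\item $\prob(\Delta_n>k)\le C\,nkb^{-k}$, and
	\item $\prob(\Delta_n\le k)\le C\exp(-c\,nkb^{-k})$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{mainResult}]
The two events in the theorem are $\{\Delta_n>k_+\}$ and $\{\Delta_n\le k_-\}$, where $k_+=\lceil\lambda_n+t\rceil-1$ and $k_-=\lfloor\lambda_n-t\rfloor$.
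For large $n$ and all $t$ in the stated range, both integers lie between $\frac12\log_b n$ and $2\log_b n$.
Since $b^{\lambda_n}=n\log_b n$, it follows that
$$
	nk_+b^{-k_+}\le 2b^{1-t}
	\qquad\text{and}\qquad
	nk_-b^{-k_-}\ge\tfrac12 b^{t}.
$$
Lemma \ref{tailEstimates} now gives the two tail bounds.
For the last claim, take $t=\min(\Omega_n,\frac12\log_b n)$ and use $\exp(-cb^t)\le c^{-1}b^{-t}$.
\end{proof}

\section{Words}

We now encode dissections by words, that is, by finite sequences of non-negative integers.
The encoding is most easily described when the side $\{0,N\}$ is made optional.

\begin{defn}
A \emph{diagram} of length $\ell\ge1$ is a simple graph on $\{0,\dots,\ell\}$ that contains the edges $\{i-1,i\}$ for $1\le i\le\ell$ and has no two crossing edges.
Its \emph{mirror image} is obtained by relabeling each vertex $i$ as $\ell-i$.
\end{defn}

For a diagram $G$ of length $N\ge2$, let $\overline G$ be the dissection obtained by adding the edge $\{0,N\}$ if it is absent.
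Every dissection comes from exactly two diagrams, so $\overline G$ is uniform when $G$ is.

Given a diagram of length $\ell$, let $w_1<\dots<w_j$ be the neighbors of $0$ other than $\ell$, and put $w_{j+1}=\ell$.
Note that $w_1=1$, and that $j=0$ exactly when $\ell=1$.
The \emph{pieces} of the diagram are the $j$ subgraphs induced on the intervals $[w_1,w_2],\dots,[w_j,w_{j+1}]$, each translated to start at $0$.
They are diagrams, and their lengths add up to $\ell-1$.

Every edge not containing $0$ lies in a piece, since otherwise it would cross some $\{0,w_i\}$.
Conversely, any $j\ge1$ diagrams occur as the pieces of a diagram: lay them end to end starting from $1$, and join $0$ to the left end of each.
The only remaining choice is whether to include the edge $\{0,\ell\}$.
Hence, with $a_0=1$ and $a_j=2$ for $j\ge1$,
\begin{equation}
\label{eqPieces}
	\text{each sequence of $j$ diagrams is the sequence of pieces of exactly $a_j$ diagrams.}
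\end{equation}

\begin{defn}
Let $G$ be a diagram of length $N$.
Start with a list whose only entry is $G$, and repeat the following step until the list is empty.
Remove the first entry, write down the number $j$ of its pieces $G_1,\dots,G_j$, and
\begin{itemize}
	\item if $j\ne2$, put $G_1,\dots,G_j$ at the back of the list;
	\item if $j=2$, put the mirror image of $G_1$, followed by $G_2$, at the front of the list.
\end{itemize}
Each step lowers the sum of the lengths of the entries by one, so exactly $N$ numbers are written.
They form the \emph{word} of $G$.
\end{defn}

For example, the octagon with diagonals $\{0,5\}$, $\{2,5\}$ and $\{3,5\}$ has the word $(2,3,1,0,0,0,0)$.
The first step produces the pieces on $[1,5]$ and $[5,7]$.
The second counts the neighbors $4,3,2$ of vertex $5$, and the third counts its neighbor $6$.

For $m,r\ge1$, let $\W_{m,r}$ be the set of words $(x_1,\dots,x_m)$ such that $r+\sum_{h\le i}(x_h-1)$ is positive for $i<m$ and zero for $i=m$.
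Every such word has sum $m-r$ and ends with $0$.

\begin{prop}
\label{encoding}
Let $N\ge2$.
\begin{enumerate}[label=(\roman*)]
	\item The word of a diagram of length $N$ lies in $\W_{N,1}$, and each $x\in\W_{N,1}$ is the word of exactly $a_{x_1}\cdots a_{x_N}$ diagrams.
	\item If the word of $G$ begins with $j$, then vertex $0$ has degree $j+1$ in $\overline G$.
	\item If the word of $G$ has three consecutive letters $2,j,l$ with $j\ne2$, then some vertex has degree greater than $j+l$ in $\overline G$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) After the letters $x_1,\dots,x_i$ are written, the list has $r_i=1+\sum_{h\le i}(x_h-1)$ entries.
This gives the first claim.
For the second, consider any list with at least $j$ entries.
If it results from a step that writes $j$, then the value of $j$ tells us which entries are the new pieces and whether one of them was mirrored.
By \eqref{eqPieces}, such a step can be undone in exactly $a_j$ ways.
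Given $x\in\W_{N,1}$, start from the empty list and undo the steps $N,\dots,1$ in turn.
When we come to step $i$, the list has $r_i=r_{i-1}-1+x_i\ge x_i$ entries, so there are $a_{x_i}$ choices.
We finish with a single diagram of length $N$.
Different choices give different diagrams because the forward procedure is deterministic.

(ii) The neighbors of $0$ in $\overline G$ are $w_1,\dots,w_j$ and $N$.

(iii) Each entry of the list is a copy, possibly mirrored, of the subgraph of $G$ induced on an interval.
At the step that writes the letter $2$, let $u$ be the vertex of $G$ in the role of $0$, and let $w$ be the one vertex of $G$ shared by the two pieces.
Since the first piece is mirrored, $w$ takes the role of $0$ in both of the entries put at the front.
The next step removes the first of these and, as $j\ne2$, sends its pieces to the back.
The step after that therefore removes the second.
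Thus $w$ has at least $j$ neighbors in one piece and at least $l$ in the other.
It is also adjacent to $u$, which lies in neither.
\end{proof}

\section{Tail Estimates}

It remains to prove Lemma \ref{tailEstimates}, which we do by comparing the word of a random diagram with an i.i.d.\ sequence.
Let $G$ be a uniform diagram of length $N$, let $X=(X_1,\dots,X_N)$ be its word, and realize $\Delta_n$ as the maximum degree of $\overline G$.

Set $p_j=a_jb^{-j-1}$ for $j\ge0$.
Since $b-1=\sqrt2$,
$$
	\sum_{j\ge0}p_j=\frac1b\Big(1+\frac{2}{b-1}\Big)=1
	\qquad\text{and}\qquad
	\sum_{j\ge0}jp_j=\frac{2}{(b-1)^2}=1.
$$
Let $\xi_1,\xi_2,\dots$ be independent with law $(p_j)$, and write $\xi^{(m)}=(\xi_1,\dots,\xi_m)$ and $S_m=\xi_1+\dots+\xi_m$.
A word $x\in\W_{N,1}$ has sum $N-1$, so $\prob(\xi^{(N)}=x)=b^{1-2N}a_{x_1}\cdots a_{x_N}$.
By Proposition \ref{encoding}(i), this is proportional to $\prob(X=x)$.
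Hence, for every set of words $A$,
\begin{equation}
\label{eqLaw}
	\prob(X\in A)=\frac{\prob(\xi^{(N)}\in A\cap\W_{N,1})}{\prob(\xi^{(N)}\in\W_{N,1})}.
\end{equation}
Two classical results let us remove this conditioning.

\begin{prop}[Cycle lemma, {\cite[Lemma 6.1]{Pitman}}]
Let $m,r\ge1$.
If a word of length $m$ has sum $m-r$, then exactly $r$ of its $m$ cyclic shifts, counted with multiplicity, lie in $\W_{m,r}$.
\end{prop}

The cyclic shifts of $\xi^{(m)}$ all have the same law.
Averaging over them shows that, for every set $A$ invariant under cyclic shifts,
\begin{equation}
\label{eqCycle}
	\prob(\xi^{(m)}\in A\cap\W_{m,r})=\frac rm\,\prob(\xi^{(m)}\in A,\ S_m=m-r).
\end{equation}

\begin{prop}[Local limit theorem, {\cite[Section 3.5]{Durrett}}]
Let $S_m$ be the sum of $m$ i.i.d.\ integer-valued random variables with mean $\mu$ and finite variance $\sigma^2$, whose support contains two consecutive integers.
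Then, as $m\to\infty$,
$$
	\sup_{s\in\mathbb Z}\Big|\sigma\sqrt{2\pi m}\;\prob(S_m=s)-e^{-(s-m\mu)^2/(2m\sigma^2)}\Big|\longrightarrow0 .
$$
\end{prop}

In our case $\mu=1$, so $\prob(S_m=s)\le Cm^{-1/2}$ for all $s$, while $\prob(S_N=N-1)\ge cN^{-1/2}$.
(The latter probability is positive for every $N\ge1$.)
Therefore
\begin{equation}
\label{eqLocal}
	\max_{s}\prob(S_m=s)\le C\,\prob(S_N=N-1)
	\qquad\text{whenever } m\ge N/2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{tailEstimates}]
(i) A word with first letter $j\ge1$ lies in $\W_{N,1}$ if and only if the rest of it lies in $\W_{N-1,j}$.
So \eqref{eqLaw} and \eqref{eqCycle} give the usual formula for the root degree of a conditioned Galton--Watson tree, which we bound by \eqref{eqLocal}:
$$
	\prob(X_1=j)
	=p_j\,\frac{\frac{j}{N-1}\,\prob(S_{N-1}=N-1-j)}{\frac1N\,\prob(S_N=N-1)}
	\le Cjb^{-j}.
$$
The law of $\overline G$ is invariant under rotations of the polygon.
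A union bound and Proposition \ref{encoding}(ii) therefore yield
$$
	\prob(\Delta_n>k)\le n\,\prob(X_1\ge k)\le Cn\sum_{j\ge k}jb^{-j}\le Cnkb^{-k}.
$$

(ii) Call a triple a \emph{witness} if it equals $(2,j,k-j)$ for some $3\le j\le k-1$.
The probability that $(\xi_1,\xi_2,\xi_3)$ is a witness is
$$
	q=\sum_{j=3}^{k-1}p_2\,p_j\,p_{k-j}=8(k-3)\,b^{-k-5}.
$$
Let $A$ be the set of words of length $N$ in which no three cyclically consecutive letters form a witness.
If $\Delta_n\le k$, then $X\in A$.
Indeed, Proposition \ref{encoding}(iii) rules out a witness inside $X$, and a triple that wraps around the end contains $X_N=0$, whereas a witness has no zero letter.
Since $A$ is invariant under cyclic shifts, \eqref{eqLaw} and \eqref{eqCycle} give
$$
	\prob(\Delta_n\le k)\le\prob(X\in A)=\frac{\prob(\xi^{(N)}\in A,\ S_N=N-1)}{\prob(S_N=N-1)}.
$$
Let $h=\lfloor N/6\rfloor$ and cut $\xi_1,\dots,\xi_{3h}$ into $h$ consecutive triples.
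If $\xi^{(N)}\in A$, then none of these independent triples is a witness.
Conditioning on them and applying \eqref{eqLocal} to the sum of the other $N-3h\ge N/2$ letters, we obtain
$$
	\prob(\Delta_n\le k)\le(1-q)^h\,\frac{\max_s\prob(S_{N-3h}=s)}{\prob(S_N=N-1)}\le Ce^{-qh}.
$$
Finally, $h\ge n/12$ and $k-3\ge k/4$, so $qh\ge c\,nkb^{-k}$.
\end{proof}

\end{document}
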